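# Leakage through the nodes and controlled relaxation in stochastic mechanics

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** *The nodes of an excited stationary state split the Nelson diffusion into parts that do not communicate. We determine how these parts communicate when the state is perturbed by a term of amplitude $\varepsilon$. In any dimension, and with no regularity assumption on the nodal set, the probabilities of the nodal domains obey an explicit master equation on times of order $1/\varepsilon$. The flux in each direction is the quantum current in that direction plus the fraction $1/(e^{2\pi}-1)$ of its modulus. For all finite superpositions in one dimension, and for two large classes in higher dimension, we deduce the exact leading order of the exponential rate of relaxation to the Born density. We compute the crossing rates for every level of the harmonic oscillator, and construct weak potentials that open each node with a prescribed permeability.*

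## 1. Introduction

Bohm and Vigier [1] proposed that a random motion would drive every distribution of positions toward the Born density. In Nelson's stochastic mechanics (SM) [2] this becomes a definite question about a Fokker–Planck (FP) equation, examined by Cufaro Petroni and Guerra [3]. Cufaro Petroni, De Martino, De Siena and Illuminati [4] (see also [5]) answered it for one-dimensional stationary states. The relaxation is exponential between consecutive nodes, but the probability of each nodal interval never changes, because the nodes cannot be crossed [6]. The authors of [4] also produced prescribed evolutions by means of time-dependent potentials. They could not, however, treat the FP equation for the time-dependent velocity fields that arise when an excited state begins a smooth transition.

Later work gave an H-theorem [7] and numerical relaxation times in one-dimensional examples [8]. The inaccessibility of the nodes has recently been studied again in [9]. It is natural to expect that a perturbation destroys the nodal barriers, and we claim no credit for this expectation. To our knowledge, however, the law governing the passage, and even its order of magnitude, had not been established.

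We obtain this law here. Let $\phi$ be a real eigenfunction with nodal domains $\Omega_k$, let $m_k=\int_{\Omega_k}\phi^2$, and add to $\phi$ a finite superposition of other levels with amplitude $\varepsilon$. Let $\varepsilon J$ be the first-order quantum current across the surface $\Gamma_{kl}$ between $\Omega_k$ and $\Omega_l$. The probabilities of the domains then evolve as those of a Markov chain with jump rates $\varepsilon\gamma_{kl}/m_k$, where

$$\gamma_{kl}=\frac{\coth\pi}{2}\int_{\Gamma_{kl}}\langle|J|\rangle\,d\sigma \tag{1.1}$$

and $\langle\cdot\rangle$ is the time average. The rates are thus linear in the amplitude of the admixture, although its probability is quadratic. Theorem 1 proves a more general statement, valid also for controlled evolutions. Theorem 2 shows that the gap of this chain gives the exponential relaxation rate for all times.

Several ideas come from elsewhere. With $\coth\pi$ replaced by $1$, formula (1.1) is the time average of Bell's rule for jump rates [10], whose analogy with SM is discussed in [11]. Our flux has the form of the Scharfetter–Gummel flux [12]. Markov chain limits are known for diffusions with given membranes [13], for thin layers [14], and for perturbed diffusions with invariant surfaces [15]. In our problem the layer is generated by a rapidly oscillating wave function, carries a singular current, and may intersect itself. We follow the method of adapted test functions used for the Kramers problem [16]. The new point is that a suitable function of the *phase* of $\psi$ solves the layer problem exactly, whatever the geometry of the layer.

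## 2. The Fokker–Planck equation near a stationary state

We put $\hbar=m=1$. The configuration space $M$ is $\mathbf R^d$ or a flat torus, and $H=-\frac12\Delta+V$ with $V$ real and smooth. On $\mathbf R^d$ we suppose that $V\to+\infty$ with at most polynomial growth. Let $\phi$ be a real normalized eigenfunction with eigenvalue $E$.

We use the following standard facts [17]. Eigenfunctions and their gradients decay exponentially, and $\nabla^2\phi\in L^1$. The zero set of $\phi$ has measure zero, and its complement has finitely many components $\Omega_1,\dots,\Omega_N$. We suppose $N\ge2$.

For $k\ne l$, let $\Gamma_{kl}$ be the set of points of $\partial\Omega_k\cap\partial\Omega_l$ where $\nabla\phi\neq0$. Every nodal point with $\nabla\phi\ne0$ lies on exactly one of these smooth hypersurfaces, and $\phi$ changes sign across it. Nothing is assumed about the other nodal points. For $d=1$ the surface measure $d\sigma$ is the counting measure.

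Fix a smooth nondecreasing function $\Lambda$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\Lambda_\delta=\Lambda(|\nabla\phi|/\delta)$. Then $|\nabla\Lambda_\delta||\nabla\phi|\le C|\nabla^2\phi|$. Applying the divergence theorem to $\Lambda_\delta\nabla\phi$ on $\Omega_k$ and letting $\delta\to0$, we get

$$\sum_l\int_{\Gamma_{kl}}|\nabla\phi|\,d\sigma<\infty. \tag{2.1}$$

Let $w=A(1+|x|)^{-d-1}$ on $\mathbf R^d$ and $w=A$ on the torus, with $A$ fixed. We call a smooth wave function *admissible* if

$$\psi=\phi+\varepsilon\chi,\qquad \chi=\alpha+i\beta,\qquad |\phi|+|\nabla\phi|+|\chi|+|\nabla\chi|+|\partial_t\chi|\le w, \tag{2.2}$$

and if $\rho=|\psi|^2$ and $j=\operatorname{Im}(\bar\psi\nabla\psi)$ satisfy $\partial_t\rho+\nabla\cdot j=0$. The last condition holds for the Schrödinger equation with any real time-dependent potential. The factor $e^{-iEt}$ has been removed, $\chi$ may depend on $\varepsilon$, and $\psi$ need not be normalized. All constants $C$, and all terms $o(1)$ as $\varepsilon\to0$, will be uniform over admissible $\psi$.

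The associated diffusion is

$$dX_t=\frac{j+D\nabla\rho}{\rho}(X_t,t)\,dt+\sqrt{2D}\,dB_t. \tag{2.3}$$

Nelson's value is $D=1/2$, but we allow any $D>0$. Since $\int|\nabla\psi|^2$ is bounded, there is a Markov solution of (2.3) that avoids the zeros of $\psi$ and has density proportional to $\rho$ at all times [18], [2].

If the same transition probabilities act on a density $f(s)=\rho(s)h(s)$, then $f(t)=\rho(t)h(t)$, with

$$h(t)=P_{s,t}h(s),\qquad (P_{s,t}u)(x)=\mathbf E\big[u(X_s)\mid X_t=x\big].$$

The operators $P_{s,t}$ preserve positivity, constants and $\int\rho h$, and they contract every norm $L^p(\rho\,dx)$. We write

$$\|h\|_t^2=\int\rho(t)h^2,\qquad \mathcal E(t)=\int\rho\,|\nabla h|^2 .$$

Where $\psi\ne0$ and $t>s$, the function $h$ is smooth and the FP equation reads

$$\rho\,\partial_th+j\cdot\nabla h=D\nabla\cdot(\rho\nabla h). \tag{2.4}$$

For bounded $h$, which may change sign, we have

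$$2D\int_s^t\mathcal E\,dt'\le\|h(s)\|_s^2, \tag{2.5}$$

$$\Big[\int\rho hg\Big]_s^t=\int_s^t\!\!\int\Big\{h\,\partial_t(\rho g)-(g\,j+D\rho\nabla g)\cdot\nabla h\Big\}. \tag{2.6}$$

Here $g$ is any bounded function, locally Lipschitz on $\{\psi\neq0\}$, such that $|\psi|(|\nabla g|+|\partial_tg|)/w$ is bounded.

To justify these formulas, multiply (2.4) by $h\Theta_z^2$ and by $g\Theta_z$, where $\Theta_z=\Lambda(|\psi|/z)$ has compact support off the zeros. The quantities $\rho|\nabla\Theta_z|^2$, $|j||\nabla\Theta_z|$ and $\rho|\partial_t\Theta_z|$ are bounded by $Cw^2\mathbf 1_{\{z\le|\psi|\le2z\}}$. They therefore tend to zero in $L^1$ as $z\to0$, and the Cauchy–Schwarz inequality gives first (2.5) and then (2.6).

## 3. The slow variables

The variables of interest are

$$p_k(t)=\int_{\Omega_k}\rho h,\qquad c_k(t)=p_k(t)/m_k .$$

For $c\in\mathbf R^N$ we put $|c|^2=\sum m_kc_k^2$ and $[c]=\sum c_k\mathbf 1_{\Omega_k}$. We show in this section that $c(t)$ varies slowly and that $h$ stays close to $[c(t)]$.

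The function

$$q=\frac{\varepsilon|\nabla\phi|^2}{\phi^2+\varepsilon^2}=\nabla\phi\cdot\nabla\arctan\frac\phi\varepsilon$$

satisfies $\int Yq\le\frac\pi2\int|\nabla\cdot(Y\nabla\phi)|$, by integration by parts. Taking $Y=1$ and $Y=(1-\Lambda_\delta)^2$, we obtain

$$\int q\le C,\qquad \int(1-\Lambda_\delta)^2q\le r(\delta):=C\int_{|\nabla\phi|\le2\delta}|\nabla^2\phi| . \tag{3.1}$$

We have $r(\delta)\to0$ as $\delta\to0$, because $\nabla^2\phi=0$ almost everywhere on $\{\nabla\phi=0\}$.

With $\xi=\phi+\varepsilon\alpha$, the current is

$$j=\varepsilon(\xi\nabla\beta-\beta\nabla\xi). \tag{3.2}$$

Moreover $|\beta|/|\psi|\le C(\phi^2+\varepsilon^2)^{-1/2}$. Indeed $|\psi|\ge|\phi|/2$ when $|\phi|\ge2A\varepsilon$, and $|\psi|\ge\varepsilon|\beta|$ always. Hence $|j|^2/\rho\le C(\varepsilon q+\varepsilon^2w^2)$.

Now put $g_k=\mathbf 1_{\Omega_k}(1-\varepsilon/|\phi|)_+$. Since $|\psi|\le C|\phi|$ on the support of $g_k$,

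$$|\psi|\,|g_k-\mathbf 1_{\Omega_k}|\le C\varepsilon,\qquad \frac{|g_kj+D\rho\nabla g_k|^2}{\rho}\le C(\varepsilon q+\varepsilon^2w^2). \tag{3.3}$$

**Lemma 1.** *For every bounded solution and $s\le t$,*

$$|p_k(t)-p_k(s)|\le C\sqrt{\varepsilon(1+t-s)}\;\|h(s)\|_s .$$

*Proof.* By contraction we may suppose $\varepsilon(t-s)\le1$. Normalize $\|h(s)\|_s=1$ and use (2.6) with $g=g_k$. By (3.3), $\int\rho|g_k-\mathbf 1_{\Omega_k}|^2\le C\varepsilon$, so the left side differs from $p_k(t)-p_k(s)$ by $O(\sqrt\varepsilon)$. The first term on the right is $O(\varepsilon(t-s))$, since $|\partial_t\rho|\le2\varepsilon w|\psi|$. The second is $O(\sqrt{\varepsilon(t-s)})$ by (3.3), (3.1) and (2.5). ∎

**Lemma 2.** *If $|h(s)|\le R$, then $\int w\,|h(t)-[c(t)]|\to0$ as $\varepsilon\to0$ and $t-s\to\infty$, uniformly for fixed $R$.*

*Proof.* Take smooth connected compact domains $Z_l\subset\Omega_l$ with union $Z$, and let $1\le L\le t-s$. For small $\varepsilon$, the density $\rho$ is bounded below on $Z$. By (2.5) there is $t'\in(t-L,t)$ with $\mathcal E(t')\le C/L$. The Poincaré inequality on each $Z_l$ gives a vector $v$, with $|v_l|\le R$, such that

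$$\int\rho(t')\,|h(t')-[v]|\le C_ZL^{-1/2}+C\int_{M\setminus Z}w .$$

The function $P_{t',t}\mathbf 1_{\Omega_l}$ takes values in $[0,1]$. By Lemma 1 it keeps all but $O(\sqrt{\varepsilon L})$ of its mass in $\Omega_l$, and $\int_{\Omega_l}\rho=m_l+O(\varepsilon)$. Its distance from $\mathbf 1_{\Omega_l}$ in $L^1(\rho(t))$ is therefore $O(\sqrt{\varepsilon L})$.

By contraction, the displayed bound then holds also at time $t$, with an additional term $C\sqrt{\varepsilon L}$. Integration over $\Omega_l$ shows that $|v-c(t)|$ obeys the same bound. Finally $w\le C_{Z'}\rho$ on any fixed compact set $Z'\subset\{\phi\ne0\}$, and $h$ is bounded. Let $\varepsilon\to0$, then $L\to\infty$, and then let $Z$ and $Z'$ in turn exhaust $\{\phi\ne0\}$. ∎

## 4. The flux through a node

On $\Gamma_{kl}$ the current (3.2) equals $-\varepsilon\beta\nabla\phi+O(\varepsilon^2)$. Let $J_{lk}$ be the component of $-\beta\nabla\phi$ along the normal pointing from $\Omega_l$ into $\Omega_k$, and define

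$$F_{lk}(t)=\int_{\Gamma_{kl}}\Big[(J_{lk})_++\kappa\,|J_{lk}|\Big]d\sigma,\qquad \kappa=\frac1{e^{\pi/D}-1}. \tag{4.1}$$

These coefficients are bounded, by (2.1). For Nelson's value of $D$ we have $\kappa=1/(e^{2\pi}-1)$.

**Theorem 1.** *Fix $T$ and $R$. Let $\psi$ be admissible on $[0,T/\varepsilon]$, let $|h(0)|\le R$, and let $\tilde c$ solve*

$$m_k\frac{d\tilde c_k}{dt}=\varepsilon\sum_lF_{lk}(t)\,(\tilde c_l-\tilde c_k),\qquad \tilde c(0)=c(0). \tag{4.2}$$

*Then, uniformly in $\psi$ and $h(0)$,*

$$\sup_{0\le t\le T/\varepsilon}|c(t)-\tilde c(t)|\to0\qquad(\varepsilon\to0).$$

*For any $L_\varepsilon\to\infty$ we also have $\int|f(t)-\phi^2[\tilde c(t)]|\to0$, uniformly for $L_\varepsilon\le t\le T/\varepsilon$.*

By $L^1$ contraction, the result extends to any fixed initial density that is absolutely continuous with respect to $\rho(0)$. It suffices to approximate it by bounded densities with compact support in $\{\phi\neq0\}$.

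*Proof.* Fix $k$. Changing $\psi$ into $-\psi$ if necessary, we suppose $\phi>0$ on $\Omega_k$. Then

$$F_{lk}=\int_{\Gamma_{kl}}a\,|\nabla\phi|\,d\sigma,\qquad a=\kappa|\beta|+\max(-\beta,0).$$

*The test function.* Let $\theta\in[-\pi,\pi]$ be the phase of $\psi$, so that $\rho\nabla\theta=j$. Define

$$G(\theta)=\begin{cases}(1+\kappa)e^{-\theta/D}-\kappa,&0\le\theta\le\pi,\\[2pt] 1+\kappa-\kappa e^{-\theta/D},&-\pi\le\theta\le0.\end{cases} \tag{4.3}$$

We have $G(0)=1$, and the value of $\kappa$ is precisely the one for which $G(\pm\pi)=0$. Thus $G$ is a Lipschitz function on the circle. Furthermore $G+DG'$ equals $-\kappa$ where $\beta>0$ and $1+\kappa$ where $\beta<0$, so that $(G+DG')\beta=-a$. Together with (3.2) this gives the exact identity

$$Gj+D\rho\nabla G=(G+DG')\,j=\varepsilon\,(a\nabla\xi-\xi\nabla a). \tag{4.4}$$

On $\{\beta=0\}$ all three members vanish almost everywhere. Since $\big|\psi/|\psi|-\operatorname{sgn}\phi\big|\le2\varepsilon|\chi|/|\psi|$, we also have

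$$|\psi|\,|G(\theta)-\mathbf 1_{\{\phi>0\}}|\le C\varepsilon. \tag{4.5}$$

We must now separate $\Omega_k$ from the other positive domains. Their closures can meet $\overline\Omega_k$ only where $\nabla\phi=0$, and the set $\{|\nabla\phi|\ge\delta\}$ is compact. Hence there is a smooth compactly supported $\eta$, with $0\le\eta\le\Lambda_\delta$, which equals $\Lambda_\delta$ on $\overline\Omega_k$ and whose support avoids the closures of the other positive domains. On this support, $\phi>0$ exactly in $\Omega_k$. We use (2.6) with

$$g=\eta\,G(\theta)+(1-\eta)\,g_k .$$

By (3.3) and (4.5), $|\psi||g-\mathbf 1_{\Omega_k}|\le C\varepsilon$. The left side of (2.6) on $[0,t]$ is therefore $p_k(t)-p_k(0)+O(\varepsilon)$. We examine the right side for $t\le T/\varepsilon$, keeping $\delta$ fixed at first.

*The time derivative.* We have $|\partial_t(\rho g)|\le C|\psi||\partial_t\psi|\le C\varepsilon w$. By Lemma 2, replacing $h$ by $[c]$ in this term costs $o(1)$. There remains

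$$\sum_l\int_0^tc_l\,\dot A_l\,dt',\qquad A_l=\int_{\Omega_l}\rho g=m_k\delta_{kl}+O(\varepsilon),\qquad |\dot A_l|\le C\varepsilon .$$

Divide $[0,t]$ into intervals of length at most $L=\varepsilon^{-1/3}$. On each of them $c_l$ oscillates by $O(\sqrt{\varepsilon L})$, by Lemma 1, so its contribution is $O(\varepsilon)+O((\varepsilon L)^{3/2})$. There are $O(1/(\varepsilon L))$ intervals, and the total is $O(\varepsilon^{1/3})$.

*The remainders in the flux.* By (4.4),

$$\begin{aligned}gj+D\rho\nabla g={}&\varepsilon\eta\,a\nabla\phi+\varepsilon\eta\,(\varepsilon a\nabla\alpha-\xi\nabla a)\\&+D\rho\,(G-g_k)\nabla\eta+(1-\eta)(g_kj+D\rho\nabla g_k).\end{aligned}\tag{4.6}$$

By (2.5), a vector field $U$ with $\int|U|^2/\rho\le\mu$ at all times contributes at most $C\sqrt{\mu/\varepsilon}$ to (2.6).

Since $|\xi|+\varepsilon a\le C|\psi|$, the second term of (4.6) has $\mu=O(\varepsilon^2)$. The third has $\mu\le C_\delta\varepsilon^2$, by (3.3) and (4.5). The fourth is supported in $\Omega_k$, where $\eta=\Lambda_\delta$, so it has $\mu\le C\varepsilon(r(\delta)+\varepsilon)$ by (3.3) and (3.1). Together these three terms contribute at most $C\sqrt{r(\delta)}+o(1)$.

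*The main term.* The first term of (4.6) gives

$$-\varepsilon\int_0^t\!\!\int\eta a\nabla\phi\cdot\nabla h=\varepsilon\int_0^t\!\!\int h\,\nabla\cdot(\eta a\nabla\phi).$$

The integration by parts is justified by the cutoff $\Theta_z$, because $a\le C|\psi|/\varepsilon$. The divergence is bounded by $C_\delta$ and has fixed compact support, so by Lemma 2 we may again replace $h$ by $[c]$.

Within the support of $\eta$ the nodal set is smooth and belongs to $\partial\Omega_k$. The outward normal derivative of $\phi$ there is $-|\nabla\phi|$ for $\Omega_k$ and $+|\nabla\phi|$ for its neighbours. Hence

$$\int[c]\,\nabla\cdot(\eta a\nabla\phi)=\sum_l(c_l-c_k)\int_{\Gamma_{kl}}\Lambda_\delta\,a\,|\nabla\phi|\,d\sigma .$$

By (2.1), the surface integrals tend to $F_{lk}$ uniformly as $\delta\to0$. Letting first $\varepsilon\to0$ and then $\delta\to0$, we have proved

$$m_kc_k(t)-m_kc_k(0)=\varepsilon\int_0^t\sum_lF_{lk}\,(c_l-c_k)\,dt'+o(1).$$

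Gronwall's lemma gives the first assertion of the theorem, and Lemma 2 then gives the second. ∎

Consider in particular a *finite superposition*

$$\chi=\sum_m\chi_m(x)\,e^{-i\omega_mt},\qquad H\chi_m=(E+\omega_m)\chi_m, \tag{4.7}$$

with distinct $\omega_m\neq0$ and nonzero $\chi_m$ independent of $\varepsilon$. The coefficients $F_{lk}$ are almost periodic. Since $\langle\beta\rangle=0$ at every point, their means are symmetric:

$$\gamma_{kl}=\langle F_{lk}\rangle=\frac12\coth\Big(\frac{\pi}{2D}\Big)\int_{\Gamma_{kl}}\langle|\beta|\rangle\,|\nabla\phi|\,d\sigma . \tag{4.8}$$

For $D=1/2$ this is (1.1).

If the coefficients of a linear system are bounded and their primitives converge uniformly, then so do its solutions. Applying this averaging principle to (4.2) in the variable $\varepsilon t$, we get

$$c(t)=e^{-\varepsilon tQ}c(0)+o(1),\qquad (Qc)_k=\frac1{m_k}\sum_l\gamma_{kl}(c_k-c_l). \tag{4.9}$$

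This holds for every finite superposition in every dimension.

## 5. The relaxation rate

The matrix $Q$ is self-adjoint for the norm $|\cdot|$. Its gap is

$$\lambda=\min\Big\{\sum_{k<l}\gamma_{kl}(c_k-c_l)^2:\ \sum m_kc_k=0,\ |c|=1\Big\}, \tag{5.1}$$

and it is positive exactly when the edges with $\gamma_{kl}>0$ connect all the domains. Formula (4.9) concerns bounded data and times of order $1/\varepsilon$, so it does not yet determine an exponential rate. Let $h_\infty=1/\int\rho$, so that $\rho h_\infty$ is the Born density.

**Theorem 2.** *Let $\chi$ be a finite superposition, and suppose that one of the following holds:*

- *(a) $d=1$;*
- *(b) $\chi=\chi_1e^{-i\omega_1t}$ with $\chi_1$ real;*
- *(c) $M$ is a torus and $V$ is real-analytic.*

*Then for every $\delta>0$ and all sufficiently small $\varepsilon$, every probability density $f=\rho h$ satisfies*

$$\|h(t)-h_\infty\|_t\le(1+\delta)\,e^{-(\lambda-\delta)\varepsilon t}\,\|h(0)-h_\infty\|_0\qquad(t\ge0). \tag{5.2}$$

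*Moreover there is a probability density, with $h(0)$ bounded, for which*

$$\int|f(t)-\rho(t)h_\infty|\ge c_0\,e^{-(\lambda+\delta)\varepsilon t}\qquad(t\ge0), \tag{5.3}$$

*where $c_0>0$ does not depend on $\varepsilon$.*

The proof uses only three properties of $\psi$, with constants independent of small $\varepsilon$.

1. $\psi$ is admissible for $t\ge0$ and solves the Schrödinger equation with potential $V-E+W$, where $W$ is real and bounded.
2. For each $\tau$, we have $\varepsilon\int_s^{s+\tau/\varepsilon}F_{lk}\,dt\to\tau\gamma_{kl}$ uniformly in $s$.
3. There are $L_0,\ell_0,A_0>0$ such that every time interval of length $L_0$ contains a set of measure $\ell_0$ of *good times*. These are times at which

$$|\partial_t\psi|\le A_0\,(|\psi|+|\nabla\psi|)\quad\text{on all of }M. \tag{5.4}$$

The first two properties are clear for finite superpositions. We verify the third at the end of the section.

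*Compactness at good times.* Let $h$ be a bounded solution. At a good time, suppose $\|h\|_t\le1$ and $\mathcal E\le1$, and put $u=\psi h$. Pointwise,

$$|\nabla u|^2=\rho|\nabla h|^2+\nabla\cdot\big(h^2\operatorname{Re}\bar\psi\nabla\psi\big)-h^2\operatorname{Re}\bar\psi\Delta\psi .$$

Integrate this with $\Theta_zh$ in place of $h$. Use the Schrödinger equation, (5.4) and $|h\nabla\psi|\le|\nabla u|+|\psi\nabla h|$, and let $z\to0$. We find

$$\int|\nabla u|^2+2\int(V-E+W)|u|^2\le\mathcal E+2A_0\big(1+\|\nabla u\|_2+\sqrt{\mathcal E}\big).$$

By Rellich's theorem, all these $u$ lie in one compact subset of $L^2(M)$. Hence $\int_{M\setminus Z}\rho h^2$ is uniformly small when the compact set $Z$ nearly exhausts $\{\phi\neq0\}$. Combining this with the Poincaré inequality on each $Z_l$, as in Lemma 2, we get

$$\|h-[c]\|_t\to0\quad\text{as }\varepsilon\to0\text{ and }\mathcal E\to0, \tag{5.5}$$

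uniformly in the bound of $|h|$.

*Convergence in norm.* Fix $\tau>0$, and let $h(s)$ be bounded with $\|h(s)\|_s\le1$. By (2.5) and property 3, there is a good time $t'\in(s,s+\varepsilon^{-1/2})$ with $\mathcal E(t')\le C\sqrt\varepsilon$. By (5.5) and Lemma 1,

$$\|h(t')-[c(s)]\|_{t'}=o(1).$$

The step function $[c(s)]$ is bounded by a fixed constant. We may therefore apply Theorem 1 and property 2 to it, starting at time $t'$. For uniformly bounded functions, convergence in $L^1(\rho)$ implies convergence in $L^2(\rho)$. By contraction and density we conclude that

$$\big\|P_{s,s+\tau/\varepsilon}h-[e^{-\tau Q}c(s)]\big\|_{s+\tau/\varepsilon}\le o(1)\,\|h\|_s, \tag{5.6}$$

uniformly in $s$ and in $h\in L^2(\rho(s))$.

*The upper bound.* We now write $h$ for $h-h_\infty$, so that $\sum m_kc_k=0$ at all times. Since $\int_{\Omega_k}\rho=m_k+O(\varepsilon)$, we have $|c|\le(1+C\varepsilon)\|h\|$ and $\|[c]\|\le(1+C\varepsilon)|c|$. By (5.6), each step of length $\tau/\varepsilon$ multiplies $\|h\|$ by at most $e^{-\lambda\tau}+o(1)$. Choose $\tau$ with $e^{\lambda\tau}\le1+\delta$ and iterate, using contraction on the last incomplete step. This proves (5.2).

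*The lower bound.* Let $y$ be the norm of the orthogonal projection of $c$ on the $\lambda$-eigenspace of $Q$ in $\{\sum m_kc_k=0\}$. On the orthogonal complement of that eigenspace, $e^{-Q}$ has norm at most $be^{-\lambda}$ for some $b<1$. Suppose that $\|h\|\le2y$ at some time. By (5.6), a time $1/\varepsilon$ later the new values satisfy

$$y'\ge(e^{-\lambda}-o(1))\,y,\qquad \|h'\|\le\big(e^{-\lambda}\sqrt{1+3b^2}+o(1)\big)\,y .$$

Since $\sqrt{1+3b^2}<2$, the inequality $\|h\|\le2y$ is preserved for small $\varepsilon$.

Take as initial deviation a small fixed multiple of $[v]$, with $v$ a $\lambda$-eigenvector, corrected by a constant $O(\varepsilon)$ so that its mean vanishes. Then $y(n/\varepsilon)\ge e^{-(\lambda+\delta)n}y(0)$ for all integers $n\ge0$. The $L^1$ distance in (5.3) is nonincreasing in time and is at least $\sum|p_k|\ge(\min m_k)^{1/2}y$. This proves (5.3).

*Good times in case (b).* Here $|\partial_t\psi|=\varepsilon|\omega_1\chi_1|$ and $|\psi|\ge\varepsilon|\chi_1\sin\omega_1t|$. Every time with $|\sin\omega_1t|\ge1/2$ is good.

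*Good times in case (a).* On a compact set $|\phi|+|\phi'|$ is bounded below, so (5.4) holds there at all times. Only the two ends of the line remain.

Let $u_1,u_2$ be real eigenfunctions with energies $E_1<E_2$, both taken positive near $+\infty$. There the Wronskian $u_1'u_2-u_1u_2'$ has derivative $2(E_2-E_1)u_1u_2>0$ and tends to zero, so it is negative. Hence $u_1/u_2$ decreases to a finite limit. The same argument applies at $-\infty$.

Let $\phi_*$ be the real eigenfunction of highest energy occurring in $\chi$. At each end there are two possibilities.

- The ratio $\phi_*/\phi$ is bounded. Then $|\chi|+|\partial_t\chi|\le C|\phi|$, and (5.4) holds near that end at all times.
- The ratio $\phi/\phi_*$ tends to zero. Then $\chi_m/\phi_*\to0$ whenever $\omega_m<0$. Hence $\chi/\phi_*$ tends, uniformly in $t$, to a nonzero trigonometric polynomial $\Pi(t)$ containing only terms with $\omega_m>0$. In particular $\operatorname{Im}\Pi\not\equiv0$.

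In the second case, consider times with $|\operatorname{Im}\Pi|\ge c_1>0$. Near that end, $|\psi|\ge\varepsilon|\beta|\ge\varepsilon c_1|\phi_*|/2$, while $|\partial_t\psi|\le C\varepsilon|\phi_*|$. So (5.4) holds there. The product of the functions $\operatorname{Im}\Pi$ for the ends concerned is a nonzero almost periodic function, and property 3 follows.

*Good times in case (c).* On a unit time interval, shifted to $[0,1]$, we can write $\psi=\Psi(x,t,\mu)$. The parameter $\mu$ consists of $\varepsilon\in[0,1]$ and the initial phases, and $\Psi$ is real-analytic on a compact set.

We use the standard properties of globally subanalytic sets: uniform finiteness of the number of components in a family, definable choice, and existence of one-sided limits [19]. We also use the Puiseux theorem with parameters [20], in the following form. If $u(t,z)$ is bounded and globally subanalytic on $I\times(0,1)$, there are a subinterval $I'$ and an integer $n$ such that $u(t,s^n)$ extends analytically to a neighbourhood of $I'\times\{0\}$.

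Call $t$ *bad* for $(\mu,z)$ if $z|\partial_t\Psi|>|\Psi|+|\nabla\Psi|$ at some $x$. It suffices to find $z>0$ such that the bad times have measure at most $1/2$ for every $\mu$.

Suppose that there is no such $z$. By uniform finiteness, for every $z$ there is $\mu(z)$ whose bad set contains an interval of fixed length. Choose $\mu(z)$ and this interval subanalytically. The endpoints converge as $z\to0$, so a fixed interval $I$ is bad for all small $z$. Choose also subanalytic witnesses $x(t,z)$.

After shrinking $I$ and putting $z=s^n$, both $x$ and $\mu$ are analytic up to $s=0$. So is $\Phi(t,s)=\Psi(x,t,\mu)$. Either $\Phi\equiv0$, or $\Phi=s^i\Phi_0$ with $\Phi_0(\cdot,0)\not\equiv0$. On a smaller interval, and for small $s$, we therefore have $|\partial_t\Phi|\le C|\Phi|$ and $|\partial_tx|\le C$. At the witnesses the chain rule gives

$$|\partial_t\Psi|\le|\partial_t\Phi|+|\partial_tx|\,|\nabla\Psi|\le C(|\Psi|+|\nabla\Psi|),$$

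which is a contradiction when $Cz<1$. The proof of Theorem 2 is complete. ∎

## 6. Harmonic oscillator

Let $V=x^2/2$ and $D=1/2$, and let $\phi_n$ be the normalized Hermite functions. For $n\ge2$ the FP problem of $\phi_n$ was treated in [4] only partially and numerically. The passage between its nodal intervals can instead be written down for every $n$.

Take $\psi=\phi_n+\varepsilon\phi_me^{-i(m-n)t}$ with $m\neq n$. Then $\langle|\beta|\rangle=2|\phi_m|/\pi$, and $\phi_n'=\sqrt{2n}\,\phi_{n-1}$ at each node $x_k$. By (4.8), the coefficient attached to that node is

$$\gamma_k=\frac{\sqrt{2n}\,\coth\pi}{\pi}\,\big|\phi_{n-1}(x_k)\,\phi_m(x_k)\big| . \tag{6.1}$$

The masses follow from the identity $(\phi_r\phi_{r-1})'=\sqrt{2r}\,(\phi_{r-1}^2-\phi_r^2)$, which gives

$$\int_x^\infty\phi_n^2=\tfrac12\operatorname{erfc}x+\sum_{r=1}^n\frac{\phi_r(x)\phi_{r-1}(x)}{\sqrt{2r}} . \tag{6.2}$$

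Thus $Q$ is an explicit tridiagonal matrix, and $\lambda>0$ exactly when $\phi_n$ and $\phi_m$ have no common zero.

For $n=1$, $m=0$ both masses equal $1/2$, and

$$\lambda=4\gamma_1=\frac{4\sqrt2\,\coth\pi}{\pi^{3/2}}\approx1.02 . \tag{6.3}$$

In the stationary state, an unequal sharing of probability between the two half-axes lasts forever [4]. Under this perturbation it decays at the rate $\varepsilon\omega(\lambda+o(1))$, where $\omega$ is the oscillator frequency.

For $n=2$ and $m=0$ or $1$, the nodes are $\pm1/\sqrt2$. Each outer interval has mass $m_1=\frac12\operatorname{erfc}(1/\sqrt2)+(2\pi e)^{-1/2}$. The slowest mode is the antisymmetric one, and

$$\lambda=\frac{2\coth\pi}{\sqrt e\,\pi^{3/2}\,m_1}\approx0.546 . \tag{6.4}$$

Different levels can also interfere destructively. For $\chi=\sqrt n\,\phi_{n-1}e^{it}-\sqrt{n+1}\,\phi_{n+1}e^{-it}$ we find $\beta=\sqrt2\,x\phi_n\sin t$, so every $\gamma_k$ vanishes. This perturbation is an infinitesimal rigid oscillation of the state, in which the nodes move with the current.

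## 7. Controlled evolutions

The permeabilities of the nodes can be prescribed independently of each other.

**Theorem 3.** *Let $M=\mathbf R$, let $x_1<\dots<x_n$ be the nodes of $\phi$, and let $\gamma_1,\dots,\gamma_n\ge0$ and $\nu>0$ be given. For small $\varepsilon$ there are a smooth real potential $W=O(\varepsilon)$ and an exact admissible solution $\psi$ for the potential $V-E+W$, both of period $2\pi/\nu$, for which (4.9), (5.2) and (5.3) hold with the coefficient $\gamma_k$ at the node $x_k$.*

*Proof.* Take disjoint compact intervals $I_k$ around the nodes. On $I_k$ let $y_k$ be a real solution of

$$(H-E-\nu)y_k=0,\qquad y_k(x_k)=\frac{\pi\gamma_k\tanh(\pi/2D)}{|\phi'(x_k)|}.$$

Then $\psi_k=\phi+\varepsilon y_ke^{-i\nu t}$ solves the unperturbed Schrödinger equation on $I_k$. Direct differentiation shows that

$$N_k=\frac\varepsilon\nu\,(y_k\phi'-\phi y_k')\cos\nu t+\varepsilon^2\int_{x_k}^xy_k^2$$

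satisfies $\partial_xN_k=|\psi_k|^2-\phi^2$ and $-\partial_tN_k=\operatorname{Im}(\bar\psi_k\psi_k')$.

Choose smooth cutoffs $\zeta_k$, supported in the interior of $I_k$ and equal to $1$ on a neighbourhood of a smaller closed interval $I_k'$ around $x_k$. Put

$$\rho=\phi^2+\partial_x\sum_k\zeta_kN_k,\qquad j=-\partial_t\sum_k\zeta_kN_k .$$

These satisfy the continuity equation, and for small $\varepsilon$ we have $\rho>0$ outside the $I_k'$. There we define $\psi=\operatorname{sgn}\phi\,\sqrt\rho\,e^{iS}$ with $\partial_xS=j/\rho$. On $I_k'$ we define $\psi=e^{i\vartheta_k(t)}\psi_k$.

Starting from $S=0$ near $-\infty$, continuity fixes the phases $\vartheta_k$ and the integration constants from left to right. They are all smooth, periodic and $O(\varepsilon)$. The junctions are smooth, because the two expressions have the same $\rho$ and $j$ near them.

Following the inverse method of [4], we now set

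$$W=\frac{i\partial_t\psi+\frac12\psi''}{\psi}-V+E .$$

This potential is real, by the continuity equation. It equals $-\dot\vartheta_k$ on $I_k'$ and is $O(\varepsilon)$ elsewhere. Outside the $I_k$, the ratio $\psi/\phi$ is locally a phase depending only on $t$.

Hence property 1 of Section 5 holds, and (5.4) holds at all times. Finally $\beta(x_k,t)=-y_k(x_k)\sin\nu t+O(\varepsilon)$, which gives property 2 with the prescribed coefficients. ∎

Theorem 1 also describes the beginning of a smooth transition out of an excited state. Let $M$ be a torus, or let $V=|x|^2/2$ on $\mathbf R^d$. Start from $\psi(0)=\phi$ and apply the potential $\varepsilon^2W(x)\cos\nu t$, where $\nu>0$ and $W$ is real and bounded with all its derivatives. With $\Pi_{E'}$ the spectral projection of $H$ at the energy $E'$, put

$$\chi_0=-\frac i2\sum_\pm e^{\mp i\nu t}\,\Pi_{E\pm\nu}(W\phi).$$

Multiplication by $W$ is bounded on the domain of every power of $H$. In each of these norms, for $t\le T/\varepsilon$, the remainder after the first iteration of Duhamel's formula is $O(\varepsilon^4t^2)=O(\varepsilon^2)$. The nonresonant first-order terms are also $O(\varepsilon^2)$, because the spectrum is discrete. Therefore

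$$\psi=\phi+\varepsilon\chi,\qquad \chi=\varepsilon t\,\chi_0+O(\varepsilon).$$

The equation itself bounds $\partial_t\chi$, and Sobolev embedding shows that $\psi$ is admissible.

The coefficients (4.1) are positively homogeneous in $\chi$. If $Q$ is the matrix (4.9) of $\chi_0$, then Theorem 1 and averaging give

$$c(t)=\exp\!\big(-\tfrac12\varepsilon^2t^2\,Q\big)\,c(0)+o(1),\qquad 0\le t\le T/\varepsilon . \tag{7.1}$$

Under a resonant drive the trapped probability is thus released according to a Gaussian law. When $Q$ has a gap, the Born distribution is restored on the time scale $1/\varepsilon$. This is much shorter than the time $1/\varepsilon^2$ that the drive needs to change the quantum state appreciably.

## 8. Concluding remarks

The permanent trapping found in [4] is replaced, under a small perturbation, by the explicit kinetics (4.2). The factor $\coth\pi$ does not depend on the potential, the dimension or the level. It arises because the phase changes by $\pi$ across every nodal layer, however thin the layer is. For general $D$ the factor is $\coth(\pi/2D)$. If $D\to0$ after $\varepsilon\to0$, the rates therefore tend to those of Bell rather than to zero.

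Some questions remain open. On $\mathbf R^d$ with $d\ge2$ we have proved (4.9) for every finite superposition, but the all-time bounds of Theorem 2 only when property 3 holds, as it does in case (b). When $\lambda=0$ our results show only that the rate is $o(\varepsilon)$, and they do not give its order. Finally, we have made no attempt to estimate the terms $o(1)$.
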